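\documentclass[aps,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bs}{\boldsymbol\sigma}
\newcommand{\Av}{\mathbb{E}}

\begin{document}

\title{Exact optimization in polynomial time by quantum reinforcement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum reinforcement adds to the Hamiltonian of a quantum walk a feedback term that lowers the energy of the more probable configurations. Its performance on hard optimization problems has so far been assessed with simulations and mean-field models. Here we prove that, with a suitable schedule, it finds exact optima in polynomial evolution time. The only controls are the overall strengths of the cost function, the transverse field, and the reinforcement. For the local algorithm, which feeds back just the single-spin magnetizations, one explicit schedule that is independent of the couplings reaches the ground state of the Sherrington-Kirkpatrick model with probability arbitrarily close to one. The same holds for every Ising problem with polynomially bounded integer weights, after a small random perturbation and the addition of at most two spins. The nonlocal algorithm handles arbitrary cost functions with polynomially bounded integer values. The results concern ideal feedback and do not give a speedup within linear quantum mechanics.
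\end{abstract}

\maketitle

\section{Introduction}

A reinforcement algorithm pushes each variable of an optimization problem toward the value that it already prefers, until one configuration dominates \cite{BZ}. The strategy succeeds if these preferences point to an optimum, as the exact low-temperature marginals do when the optimum is unique. The difficulty is to obtain such preferences. In this paper we show that a reinforced quantum walk can generate them and then amplify them, both in polynomial time.

Quantum reinforcement was introduced by Ramezanpour \cite{R17}. Its nonlocal version adds an on-site potential proportional to the probability of each configuration. Its local version adds longitudinal fields determined by the magnetizations. Simulations of the Sherrington-Kirkpatrick (SK) model \cite{SK} with a few spins showed localization on optimal configurations and an enlarged annealing gap, and the scaling of the success probability with the system size was left open. Later studies used quantum Monte Carlo and mean-field models \cite{R18,R22}. For unstructured search with feedback of the full density matrix, a number of layers linear in the number of spins was recently observed numerically \cite{HR}. We know of no performance guarantee for these algorithms on a hard family of optimization problems.

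Reinforced evolution is nonlinear, and the power of nonlinearity inside a programmable quantum computer is well established. Abrams and Lloyd \cite{AL} used a circuit to write the answer to an NP-complete problem into an exponentially small displacement of an ancilla, and a nonlinear gate to magnify it. Childs and Young \cite{CY} found essentially optimal search protocols when arbitrary driving Hamiltonians are allowed. Geller, Ordonez, and Abate \cite{GOA} treated satisfiability with mean-field ancillas coupled to a fault-tolerant computer. A reinforced walk has neither these gates nor these registers. Global controls can simulate circuits on specially designed Ising systems \cite{Lloyd,Werner}, but here the only interaction is the given cost function. Closest to our setting are the nonlinear walks of Meyer and Wong \cite{MW13,MW26}, which search for marked vertices. Their speedups are proved for complete, Paley, and complete bipartite graphs, and are supported numerically for the hypercube.

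We prove polynomial-time exact optimization for both Hamiltonians of Ref.~\cite{R17}, using only their three overall coefficients as controls. The plan of writing a small signal and magnifying it is that of Ref.~\cite{AL}. The new steps are to write the whole optimal configuration of an unknown energy landscape with global pulses, and to read it out in a single run although the size of the signal is unknown. We borrow several tools: phase-cycled echoes from multiple-quantum magnetic resonance \cite{WWP,Garttner}, the extrapolation of time evolutions by linear combination \cite{AAPV}, slow passage through a bifurcation \cite{Goto}, and modulational instability \cite{KP}.

\section{Main Definitions}

Let $E(\bs)$ be an energy function of $N\ge3$ spins $\sigma_i=\pm1$, scaled so that $|E|\le1$, and let $E_0$ be its minimum. We write $H_c=\sum_{\bs}E(\bs)|\bs\rangle\langle\bs|$. The state obeys $\ii\,d|\psi\rangle/dt=H(t)|\psi\rangle$ with
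\begin{equation}\label{H}
H(t)=s(t)H_c-\Gamma(t)\sum_i\sigma_i^x-g(t)V[\psi].
\end{equation}
Our controls satisfy $|s|\le1$, $0\le\Gamma\le1/2$, and $|g|\le1$. The two reinforcement terms of Ref.~\cite{R17} are
\begin{align}
V_{\rm loc}[\psi]&=\sum_iK(\langle\sigma_i^z\rangle)\,\sigma_i^z,\qquad K(m)=\frac12\ln\frac{1+m}{1-m},\\
V_{\rm nl}[\psi]&=2^N\sum_{\bs}|\psi(\bs)|^2|\bs\rangle\langle\bs|=\sum_S\langle\sigma_S^z\rangle\,\sigma_S^z.\label{Vnl}
\end{align}
Here $S$ runs over all subsets of the spins and $\sigma_S^z=\prod_{i\in S}\sigma_i^z$. The last equality is the expansion in the Walsh functions $\sigma_S=\prod_{i\in S}\sigma_i$. The factor $2^N$ is the scaling used in Ref.~\cite{R17}.

The operator $L=\frac12\sum_i(1-\sigma_i^x)$ has eigenvalues $0,1,\dots,N$. If $|x\rangle$ is the uniform superposition, then $\sigma_S^z|x\rangle$ has eigenvalue $|S|$. The eigenvalues $0$ and $N$ are simple, with eigenvectors $|x\rangle$ and $|\bar x\rangle=\prod_i\sigma_i^z|x\rangle$.

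We write $\Av$ for the uniform average over configurations, put $\chi(\bs)=\prod_i\sigma_i$, and define for $\beta>0$
\begin{equation}\label{GZ}
G_S=\Av\big[\sigma_S\,\chi\,e^{-\beta E}\big],\qquad Z=\Av\big[e^{\beta E}\big]\ge e^{\beta E_0}.
\end{equation}
We abbreviate $G_{\{j\}}$ to $G_j$.

The algorithms take an energy resolution $0<\delta\le1$ and a tolerance $0<\epsilon\le1/2$. Constants in $O(\cdot)$ are absolute, and $\widetilde O(\cdot)$ also hides powers of $\ln(N/\delta\epsilon)$. The symbol $c_0$ denotes a sufficiently small absolute constant, which is chosen last.

\section{Quantum Reinforcement Algorithms}\label{S:alg}

Switching on one term of Eq.~(\ref{H}) at a time gives three operations, up to global phases that we discard:
\begin{equation}
C(\theta)=e^{-\ii\theta H_c},\qquad R(\phi)=e^{-\ii\phi L},\qquad \psi\mapsto e^{\ii wV[\psi]}\psi.
\end{equation}
We call the third a \emph{kick} of area $w=\int g\,dt$. Its formula is exact because a diagonal Hamiltonian preserves every $|\psi(\bs)|$. The inverse of $C$ is obtained by changing the sign of $s$, and that of $R$ from its period $2\pi$.

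For a product $U$ of these unitaries, the \emph{echo} $(U,w)$ consists of $U$, a kick of area $w$ lasting unit time, and $U^\dagger$. Each echo below takes time $O(1)$. Given $\beta\ge1$ and an integer $n\ge200\beta$, we use the grid
\[
\theta_k=\frac kn\quad(0\le k<n),\qquad \phi_l=\frac{2\pi l}{4N+1}\quad(0\le l\le4N),
\]
and the numbers
\begin{equation}\label{c}
c_{kl}=\frac{e^{-2\ii N\phi_l}}{4N+1}\prod_{k'\ne k}\frac{\ii\beta-\theta_{k'}}{\theta_k-\theta_{k'}},\qquad B=(4e\beta)^n.
\end{equation}

\emph{Local algorithm.} Take $V=V_{\rm loc}$ and set
\begin{gather*}
\nu=c_0\epsilon/N,\qquad \beta=N/\delta,\qquad n=\lceil200\beta+3\ln(1/\nu)\rceil,\qquad b_0=(\delta/4)^{2N},\\
\eta=\frac{\nu^3b_0}{N^2B^2},\qquad \kappa=\eta B,\qquad \Lambda=\ln\frac1{\kappa\eta b_0},\qquad v=\frac{\nu^4}{\Lambda}.
\end{gather*}
Start from the product state $|\psi_0\rangle=(1+\kappa\sigma_1^z)|x\rangle/\sqrt{1+\kappa^2}$. Some symmetry breaking is necessary: if $E(\bs)=E(-\bs)$, all magnetizations remain zero along the trajectory from $|x\rangle$. There are three stages.
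\begin{enumerate}
\item[L1.] For each $(k,l)$, choose $w\ge0$ and $\alpha$ with $2\ii we^{2\ii\alpha}=-\eta c_{kl}$. Apply the echoes $(U_\alpha,w)$ and $(U_{\alpha+\pi/2},-w)$, where
\[
U_\alpha=R(\pi/2)\,C(1/2)\,R(\phi_l)\,C(\theta_k)\,R(\alpha).
\]
\item[L2.] With $s=0$ and $\Gamma=1/2$, raise the reinforcement linearly, $2g(t)=1+\nu^2+vt$, until $2g=1+\nu$.
\item[L3.] Apply a kick of area $\pi/(4\sqrt{6\nu})$, and then $R(\pi/2)$.
\end{enumerate}
This schedule depends only on $N$, $\delta$, and $\epsilon$.

\emph{Nonlocal algorithm.} Take $V=V_{\rm nl}$, start from $|x\rangle$, and set
\begin{gather*}
a=c_0\sqrt\epsilon/N^2,\qquad \beta=[N+\ln(1/a)]/\delta,\qquad n=\lceil200\beta\rceil,\\
D=4^{N+1}B,\qquad \eta=(a/D)^3.
\end{gather*}
\begin{enumerate}
\item[N1.] For each $(k,l)$, choose $w\ge0$ and $\alpha$ with $\ii we^{\ii\alpha}=(1+\ii)\eta c_{kl}$. Apply the echo $(U,w)$ with $U=R(\phi_l)C(\theta_k)R(\alpha)$.
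\item[N2.] Evolve with $s=0$, $\Gamma=1/2$, and $g=1$ until $\langle V_{\rm nl}\rangle$ first equals $1+4Na^2$.
\item[N3.] Apply a kick of area $\pi/(8a)$, and then $R(\pi/2)$.
\end{enumerate}
Only the duration of N2 depends on the instance. It is read from the same probabilities that define the feedback.

\section{Results and Discussion}

\begin{theorem}\label{T1}
Let $N$ be odd and $E(\bs)=-\sum_{i<j}J_{ij}\sigma_i\sigma_j$, with $|E|\le1$ and $|J_{1j}|\ge\delta$ for all $j\ne1$. Suppose that $E\ge E_0+\delta$ except at two configurations $\pm\bs^*$, where $\sigma_1^*=1$. Then the local algorithm ends with $|\langle\bs^*|\psi(T)\rangle|^2\ge1-\epsilon$ at a time
\[
T=\widetilde O\big(N^4\delta^{-1}\epsilon^{-3}\big).
\]
Every feedback field $gK(\langle\sigma_i^z\rangle)$ stays at most one in magnitude.
\end{theorem}

\begin{theorem}\label{T2}
Let $E$ be any function with $|E|\le1$ and $E\ge E_0+\delta$ except at one configuration $\bs^*$. Then the nonlocal algorithm ends with $|\langle\bs^*|\psi(T)\rangle|^2\ge1-\epsilon$ at a time
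\[
T=\widetilde O\big(N^2\delta^{-1}+N^2\epsilon^{-1/2}\big).
\]
Throughout the evolution, $g\ge0$ and $\|gV_{\rm nl}[\psi]\|\le2$.
\end{theorem}

Note that $\delta$ is a spacing between \emph{classical} energies, not the gap of a quantum Hamiltonian. In Sec.~\ref{S:SK} we show that the hypotheses can be met with inverse-polynomial $\delta$ for the SK model and for worst-case problems.

\subsection{The echo filter}

Both proofs use the following property of the weights (\ref{c}). The sum over $\phi_l$ selects the transition from $|x\rangle$ to $|\bar x\rangle$, and the sum over $\theta_k$ continues the evolution under $H_c$ to imaginary time.

\begin{lemma}\label{filter}
We have $\sum_{k,l}|c_{kl}|\le B$. Moreover, let $\{Q_\gamma\}$ be a finite family of operators, let $S,S'$ be sets of spins, and put
\begin{gather*}
O_\gamma=C(\theta)^\dagger R(\phi)^\dagger Q_\gamma R(\phi)C(\theta),\qquad b=\sum_\gamma\langle\bar x|Q_\gamma|x\rangle^2,\\
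f(\theta,\phi)=\sum_\gamma\langle x|\sigma_S^zO_\gamma|x\rangle\langle x|\sigma_{S'}^zO_\gamma|x\rangle.
\end{gather*}
Then
\begin{equation}
\Big|\sum_{k,l}c_{kl}f(\theta_k,\phi_l)-b\,G_SG_{S'}Z^2\Big|\le|b|e^{-n}.
\end{equation}
\end{lemma}

\begin{proof}
Since $|\ii\beta-\theta_k|\le2\beta$,
\[
\sum_{k,l}|c_{kl}|\le\sum_{k=0}^{n-1}\frac{(2\beta n)^{n-1}}{k!\,(n-1-k)!}=(4\beta)^{n-1}\frac{n^n}{n!}\le B.
\]

The operator $e^{\ii\phi L}Q_\gamma e^{-\ii\phi L}$ is a trigonometric polynomial of degree at most $N$. Its coefficient of $e^{\ii N\phi}$ is $|\bar x\rangle\langle\bar x|Q_\gamma|x\rangle\langle x|$. Hence $f$ has degree at most $2N$ in $\phi$, and its coefficient of $e^{2\ii N\phi}$ is $b\,\Phi(\theta)$, where
\[
\Phi(\theta)=\Av[\sigma_S\chi e^{\ii\theta E}]\;\Av[\sigma_{S'}\chi e^{\ii\theta E}]\;\big(\Av[e^{-\ii\theta E}]\big)^2.
\]
The sum over the $4N+1$ angles $\phi_l$ extracts this coefficient exactly. The sum over $k$ then evaluates the Lagrange interpolant of $\Phi$ at $\ii\beta$, where $\Phi(\ii\beta)=G_SG_{S'}Z^2$.

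The function $\Phi$ is an average of terms $\pm e^{\ii\omega\theta}$ with $|\omega|\le4$. Thus $|\Phi^{(n)}|\le4^ne^{4\beta}$ on the convex hull of $\ii\beta$ and the nodes. The Hermite-Genocchi formula for the interpolation remainder bounds the error by
\[
\frac{(2\beta)^n4^ne^{4\beta}}{n!}\le e^{4\beta}\Big(\frac{8e\beta}{n}\Big)^n\le e^{4\beta-2n}\le e^{-n}.\qedhere
\]
\end{proof}

\subsection{Local reinforcement}

Let $(x_j,y_j,z_j)=(\langle\sigma_j^x\rangle,\langle\sigma_j^y\rangle,\langle\sigma_j^z\rangle)$ be the Bloch vector of spin $j$. We first show that stage L1 gives every magnetization the sign of the optimum.

\begin{lemma}\label{seed}
Under the hypotheses of Theorem~\ref{T1}, after stage L1 every spin satisfies
\begin{equation}\label{seedeq}
\sigma_j^*z_j\ge e^{-\Lambda},\qquad |y_j|\le\nu^2|z_j|,\qquad x_j\ge1-\nu^4.
\end{equation}
\end{lemma}

\begin{proof}
An echo $(U,w)$ acts as
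\[
\psi\mapsto\exp\Big[\ii w\sum_iK(\langle O_i\rangle_\psi)O_i\Big]\psi,\qquad O_i=U^\dagger\sigma_i^zU.
\]
The global spin flip commutes with $U$, so $O_i$ is odd under it. Therefore $\langle x|O_i|x\rangle=0$ and
\[
\langle O_i\rangle_{\psi_0}=\frac{2\kappa}{1+\kappa^2}\,{\rm Re}\,\langle x|\sigma_1^zO_i|x\rangle.
\]

The total absolute area of the kicks is $\eta\sum|c_{kl}|\le\kappa$, and $N\kappa\le\nu^3$. As long as $\|\psi-\psi_0\|\le\kappa$, the state is within $2\kappa$ of $|x\rangle$. Then $|K(\langle O_i\rangle_\psi)|\le5\kappa$, and an echo moves the state by at most $5N\kappa|w|$. By induction, $\|\psi-\psi_0\|\le5N\kappa^2$ after every echo. Expanding the exponential, each echo adds to the state the vector
\begin{equation}\label{increment}
2\ii w\kappa\sum_i\big({\rm Re}\,\langle x|\sigma_1^zO_i|x\rangle\big)\,O_i|x\rangle+O(N^2\kappa^2|w|).
\end{equation}

Let $A_{ij}$ be the value of $\langle x|\sigma_j^zO_i|x\rangle$ for $\alpha=0$. For general $\alpha$ the value is $e^{\ii\alpha}A_{ij}$. The component of the main term of Eq.~(\ref{increment}) along $\sigma_j^z|x\rangle$ is then
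\[
\ii w\kappa\sum_i\big(e^{2\ii\alpha}A_{ij}A_{i1}+A_{ij}\overline{A_{i1}}\big).
\]
In each pair of echoes the second term cancels and the first doubles. The total displacement $|\Delta\rangle=|\psi\rangle-|\psi_0\rangle$ thus satisfies
\begin{equation}\label{Delta}
\langle x|\sigma_j^z|\Delta\rangle=-\kappa\eta\sum_{k,l}c_{kl}\sum_i(A_{ij}A_{i1})(\theta_k,\phi_l)+O(N^2\kappa^3).
\end{equation}

Since $R(\pi/2)^\dagger\sigma_i^zR(\pi/2)=-\sigma_i^y$, Lemma~\ref{filter} applies with $Q_i=-e^{\ii H_c/2}\sigma_i^ye^{-\ii H_c/2}$. Flipping spin $i$ changes the energy by $2\sigma_i\sum_{j\ne i}J_{ij}\sigma_j$, where $J_{ji}=J_{ij}$. As $N-1$ is even,
\begin{equation}
\langle\bar x|Q_i|x\rangle=\ii\,\Av\prod_{j\ne i}\sigma_je^{\ii J_{ij}\sigma_i\sigma_j}=\ii^N\prod_{j\ne i}\sin J_{ij}.
\end{equation}
Consequently $b=-\sum_i\prod_{j\ne i}\sin^2J_{ij}$, a sum without cancellations. Because $|J_{ij}|=|\Av[E\sigma_i\sigma_j]|\le1$, the term $i=1$ alone gives
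\[
-b\ge(\delta/2)^{2N}=4^Nb_0.
\]

For odd $N$, the configurations $\pm\bs^*$ contribute equally to $G_j$. Hence
\[
G_j=2^{1-N}e^{-\beta E_0}\big[\sigma_j^*\chi(\bs^*)+\vartheta_j\big],\qquad |\vartheta_j|\le2^{N-1}e^{-\beta\delta}\le\tfrac12,
\]
with $\vartheta_j$ real. By Eq.~(\ref{GZ}), the number $G_jG_1Z^2$ has sign $\sigma_j^*$ and magnitude at least $4^{-N}$. Our parameters give $e^{-n}\le\nu^34^{-N}$ and $N^2\kappa^3=\nu^3\kappa\eta b_0$. Equation (\ref{Delta}) therefore becomes
\[
\langle x|\sigma_j^z|\Delta\rangle=\sigma_j^*\lambda_j[1+O(\nu^3)],\qquad \lambda_j\ge\kappa\eta b_0=e^{-\Lambda}.
\]

For $j\ne1$, both $y_j$ and $z_j$ vanish in $\psi_0$. Using $\langle x|\sigma_j^y=\ii\langle x|\sigma_j^z$, we obtain
\[
z_j-\ii y_j=2\langle x|\sigma_j^z|\Delta\rangle+O(N\kappa^3)=2\sigma_j^*\lambda_j[1+O(\nu^3)].
\]
For the first spin, $z_1-\ii y_1=2\kappa[1+O(N\kappa)]$. Finally, $1-x_j\le8\kappa^2$, since the state is within $2\kappa$ of $|x\rangle$. These estimates give Eq.~(\ref{seedeq}).
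\end{proof}

The magnitudes $|z_j|$ are unknown and may differ by exponential factors. The next lemma shows that a linear increase of the reinforcement equalizes them and preserves their signs.

\begin{lemma}\label{ramp}
A spin that satisfies Eq.~(\ref{seedeq}) has $z_j^2\le13\nu$ throughout stage L2. At the end of that stage,
\[
z_j=\sigma_j^*\sqrt{6\nu}\,[1+O(\sqrt\nu)],\qquad y_j=O(\nu^{3/2}),\qquad x_j=1-O(\nu).
\]
\end{lemma}

\begin{proof}
For $s=0$ the Hamiltonian is a sum of one-spin terms, so each Bloch vector obeys closed equations even when the state is entangled. Dropping the index and writing $\rho=2g$, they are
\begin{equation}\label{bloch}
\dot x=\rho K(z)y,\qquad \dot y=z-\rho K(z)x,\qquad \dot z=-y.
\end{equation}
By the symmetry $(y,z)\to(-y,-z)$ we may take $z(0)>0$. The length $\ell\in[1-\nu^4,1]$ of the vector is conserved. Put $\mu=\rho\ell-1$, so that $\nu^2/2\le\mu\le\nu$. Equation (\ref{seedeq}) also implies $e^{-\Lambda}\le z(0)\le\sqrt2\,\nu^2$.

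\emph{Confinement.} Define
\[
F(z)=\int_0^zK(m)\,dm=\frac{z^2}2+\frac{z^4}{12}+O(z^6),\qquad d=\ell-x\ge0,\qquad h=\rho F(z)-d.
\]
Equation (\ref{bloch}) gives $\dot h=vF(z)\ge0$. Since $d=(y^2+z^2)/(\ell+x)$, the initial conditions give $h(0)\ge\nu^2z(0)^2/4>0$.

While $z^2\le13\nu$, both $h$ and $d$ lie between $0$ and $\rho F=O(\nu)$. Substituting $d=\rho F-h$ into $y^2+z^2=d(2\ell-d)$ yields
\[
y^2=(2\ell\rho F-z^2-\rho^2F^2)-h(2\ell-2\rho F+h).
\]
After expanding $F$, this reads
\begin{equation}\label{level}
y^2+\Big(2h+\frac{z^4}{12}\Big)[1+O(\nu)]=\mu z^2.
\end{equation}
It follows that $z^2\le12\nu[1+O(\nu)]$, so by continuity the bound $z^2\le13\nu$ holds throughout. It also follows that $z^2\ge h(0)/\nu\ge e^{-4\Lambda}$. Thus $z$ keeps its sign, and $q=\dot z/z$ satisfies $|q|\le\sqrt\nu$. In particular $d=\frac12z^2[1+O(\nu)]$, and Eq.~(\ref{bloch}) gives
\begin{equation}\label{acc}
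\frac{\ddot z}{z}=\rho(\ell-d)\frac{K(z)}z-1=\mu-\frac{z^2}6[1+O(\nu)].
\end{equation}

\emph{Escape from the unstable point.} Whenever $z\le\nu$, Eq.~(\ref{acc}) implies $\ddot z\ge\nu^2z/4$. If $z\le\nu$ held on an interval $[t-\tau,t+\tau]$ with $\tau=4\Lambda/\nu$, we would have
\[
z(t-\tau)+z(t+\tau)\ge2z(t)\cosh(\nu\tau/2)\ge1,
\]
a contradiction. Once $z\ge\nu$, the bound on $q$ keeps $z\ge\nu/e$ for a time $\nu^{-1/2}$. Hence $h$ gains at least $v\nu^{3/2}/(2e^2)$ in every interval of length $9\Lambda/\nu$. We conclude that $h>6v\sqrt\nu$ at some time $t_0=O(\Lambda/\nu^2)$. By then $\rho$ has grown by only $vt_0=O(\nu^2)$.

\emph{Capture.} Equations (\ref{level}) and (\ref{acc}) give
\[
\dot q=\frac{\ddot z}z-\frac{y^2}{z^2}=\frac{2h}{z^2}[1+O(\nu)]-\frac{z^2}{12}[1+O(\nu)].
\]
By the inequality of arithmetic and geometric means,
\begin{equation}
F+3\dot q=\Big(\frac{z^2}4+\frac{6h}{z^2}\Big)[1+O(\nu)]\ge\sqrt{6h}\,[1-O(\nu)].
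\end{equation}
The function $Y=h+3v(q-\sqrt\nu)$ satisfies $Y\le h$ and $Y(t_0)>0$. For $t\ge t_0$ it therefore obeys $\dot Y\ge v\sqrt{6Y}\,[1-O(\nu)]$. At the end of the stage $v(t-t_0)=\nu-O(\nu^2)$, so integration gives
\[
h\ge Y\ge\tfrac32\nu^2[1-O(\nu)].
\]
At that time $\mu=\nu-O(\nu^4)$, and Eq.~(\ref{level}) becomes
\[
y^2+\frac{(z^2-6\nu)^2}{12}=3\nu^2-2h+O(\nu^3)\le O(\nu^3).
\]
Together with $x=\ell-d$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
A kick of area $w$ fixes $z_j$ and sends $y_j$ to $y_j\cos\varphi_j-x_j\sin\varphi_j$, where $\varphi_j=2wK(z_j)$. By Lemmas~\ref{seed} and \ref{ramp}, the kick in L3 has $\varphi_j=\sigma_j^*\pi/2+O(\sqrt\nu)$. It leaves $y_j=-\sigma_j^*+O(\nu)$. The rotation $R(\pi/2)$ then gives $z_j=\sigma_j^*+O(\nu)$. By the union bound, the probability that some spin differs from $\bs^*$ is $O(N\nu)$, which is at most $\epsilon$ for small $c_0$.

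The three stages take times $O(nN)$, $O(\Lambda/\nu^3)$, and $O(\nu^{-1/2})$. Since $\Lambda=O(n\ln\beta)=\widetilde O(N/\delta)$, the time bound follows. Whenever $g\ne0$, all magnetizations are $O(\sqrt\nu)$, which bounds the feedback fields.
\end{proof}

\subsection{Nonlocal reinforcement}

Here the spins do not decouple when $s=0$. We use instead an instability of the uniform state that affects only the one-spin Walsh modes.

\begin{proof}[Proof of Theorem~\ref{T2}]
Write $u(\bs)=2^{N/2}\psi(\bs)$. Its Walsh coefficients are $\hat u_S=\langle x|\sigma_S^z|\psi\rangle$, and $\|u\|_2=(\Av|u|^2)^{1/2}$ is the Hilbert-space norm of $\psi$. We also use the norm $\|u\|_W=\sum_S|\hat u_S|$. It is submultiplicative and satisfies $\max|u|\le\|u\|_W\le2^{N/2}\|u\|_2$. Let $M(\bs)=\sum_j\sigma_j^*\sigma_j$, so that $\|M\|_W=N$ and $\|M\|_2=\sqrt N$.

\emph{Stage N1.} By Eq.~(\ref{Vnl}), an echo multiplies the state by $\exp[\ii w\sum_S\langle O_S\rangle_\psi O_S]$, where $O_S=U^\dagger\sigma_S^zU$. The exponent has norm at most $2^Nw$, and the total area is at most $2\eta B$. After every echo the state is therefore within $2^{N+1}\eta B$ of $|x\rangle$. In particular, the stage ends with $u=1+\xi$ and $\|\xi\|_W\le\eta D$.

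We may replace the effect of each echo by the addition of $\ii w\sum_S\langle x|O_S|x\rangle O_S|x\rangle$, at the price of a total error $O(4^N\eta^2B^2)$. The component of this vector along $\sigma_j^z|x\rangle$ depends on $\alpha$ through a factor $e^{\ii\alpha}$. Apply Lemma~\ref{filter} to the family of all $\sigma_S^z$. Only the full set of spins contributes to $b$, so $b=1$ and
\[
\hat\xi_{\{j\}}=(1+\ii)\eta\big[G_jG_\emptyset Z^2+O(e^{-n})\big]+O(\eta^2D^2).
\]
Since $2^Ne^{-\beta\delta}\le a$, we have $G_S=2^{-N}e^{-\beta E_0}\sigma_S^*\chi(\bs^*)[1+O(a)]$. Define
\[
\lambda=\eta\,4^{-N}e^{-2\beta E_0}Z^2\ge\eta\,4^{-N}\ge\eta/D.
\]
Our parameters give $\eta e^{-n}\le a\lambda$ and $\eta^2D^2\le a\lambda$. Hence
\begin{equation}\label{seed2}
\hat\xi_{\{j\}}=(1+\ii)\lambda\sigma_j^*[1+O(a)]\quad\text{for all }j.
\end{equation}
This also shows that $\lambda\le\eta D\le a^3$.

\emph{Stage N2.} Measure $t$ from the start of this stage and write $u=e^{\ii(N/2+1)t}(1+\xi)$. The Schr\"odinger equation becomes
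\begin{equation}\label{nls}
\ii\dot\xi=L\xi-(\xi+\bar\xi)-(2|\xi|^2+\xi^2+|\xi|^2\xi).
\end{equation}
In the linearized equation, a coefficient $\hat\xi_S=p+\ii q$ with $|S|=k$ obeys
\[
\dot p=kq,\qquad \dot q=(2-k)p.
\]
Since $d(p^2+q^2)/dt=4pq$, no coefficient grows by more than a factor $e^t$. For $k=1$ the direction $1+\ii$ grows by exactly this factor. For $k=0$ and $k=2$ the flow is a shear, and for $k\ge3$ it conserves $(k-2)p^2+kq^2$. Thus for $k\ne1$ the growth factor is at most $2(1+t)$.

Define $t_1$ by $\lambda e^{t_1}=2a$. Then $t_1\le\ln(D/\eta)$ and $(1+t_1)\eta D=O(a^2)$. By Eq.~(\ref{seed2}), for $t\le t_1$ the linearized solution satisfies
\begin{gather*}
\|\xi_{\rm lin}-(1+\ii)\lambda e^tM\|_W=O(Na^2),\\
\|\xi_{\rm lin}\|_W\le P(t)\equiv2N\lambda e^t+2(1+t)\eta D=O(Na).
\end{gather*}
The nonlinear term in Eq.~(\ref{nls}) has norm at most $4\|\xi\|_W^2$ when $\|\xi\|_W\le1$. As long as $\|\xi\|_W\le2P$, Duhamel's formula gives
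\begin{align*}
\|\xi-\xi_{\rm lin}\|_W&\le16\int_0^te^{t-t'}P(t')^2\,dt'\\
&=O(N^2\lambda^2e^{2t}+\eta^2D^2e^t)=O(N^2a)\,\lambda e^t.
\end{align*}
For small $c_0$ this is less than $P(t)/2$, so by continuity the estimate holds up to $t_1$. Therefore, uniformly in $\bs$ and in $t\le t_1$,
\begin{equation}\label{density}
|u|^2-1=2\lambda e^tM+O(N^2a^2).
\end{equation}

We have $\langle V_{\rm nl}\rangle=\Av|u|^4=1+\||u|^2-1\|_2^2$. The stage thus ends when $\||u|^2-1\|_2=2a\sqrt N$. By Eq.~(\ref{density}), this happens between $0$ and $t_1$, at a time when $\sqrt N\,|\lambda e^t-a|=O(N^2a^2)$. At that time
\begin{equation}\label{stop}
\big\||u|^2-1-2aM\big\|_2=O(N^2a^2).
\end{equation}

\emph{Stage N3.} The kick multiplies $u$ by $e^{\ii\pi|u|^2/(8a)}$. By Eq.~(\ref{stop}) and $\|\xi\|_W=O(Na)$, the resulting state is within $O(N^2a)$ of $\prod_je^{\ii\pi\sigma_j^*\sigma_j^z/4}|x\rangle$, up to a phase. The rotation $R(\pi/2)$ maps this product state to $|\bs^*\rangle$, again up to a phase. The failure probability is $O(N^4a^2)$, which is at most $\epsilon$ for small $c_0$.

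The three stages take times $O(nN)$, $O(n\ln\beta)$, and $O(1/a)$. In N1 we have $\|gV_{\rm nl}\|\le2^Nw\le1$. Afterwards $|u|^2\le2$ whenever the reinforcement is on.
\end{proof}

The stopping rule in N2 can be traded for repetition. Any duration within a sufficiently small multiple of $N^{-1/2}$ of $\ln(a/\lambda)$ gives success probability at least $1/2$, by Eq.~(\ref{density}). A duration drawn uniformly from $[0,\ln(D/\eta)]$ therefore succeeds with probability $\Omega(1/(\sqrt N\,n\ln\beta))$. One then keeps the best of polynomially many runs.

\subsection{The SK model and worst-case problems}\label{S:SK}

\begin{corollary}\label{C1}
(a) Consider the SK model, with independent Gaussian couplings of mean zero and variance $1/N$, and fix $\epsilon$. With probability at least $1-\epsilon-(2/e)^N$ over the couplings, each algorithm finds an exact ground state with probability at least $1-\epsilon$. The local algorithm takes time $\widetilde O(N^{13/2})$ and uses one extra spin if $N$ is even. The nonlocal algorithm takes time $\widetilde O(N^{9/2})$.

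(b) Let $E$ be any integer-valued function with $|E|\le W$, possibly with many minima. After adding small random fields and rescaling, the nonlocal algorithm finds a minimum of $E$ with probability at least $1-2\epsilon$, in time polynomial in $N$, $W$, and $1/\epsilon$. If $E$ is an Ising energy with integer couplings and fields, the same is true of the local algorithm, with at most two extra spins.
\end{corollary}

\begin{proof}
We use the standard isolation argument \cite{MVV,BV}. Suppose that the energy contains terms $-h_j\tau_j(\bs)$, where the functions $\tau_j=\pm1$, at most $N$ in number, determine the configuration. Suppose also that each $h_j$ is independent of all other coefficients and has density at most $p_0$. If the two lowest configurations differ in energy by less than $\Delta$, then for some $j$ the minima over $\tau_j=1$ and over $\tau_j=-1$ differ by less than $\Delta$. Given the other coefficients, this confines $h_j$ to an interval of length $\Delta$. The event therefore has probability at most $Np_0\Delta$.

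(a) Identify $\bs$ with $-\bs$, and take $\tau_j=\sigma_1\sigma_j$, $h_j=J_{1j}$, and $p_0=\sqrt{N/2\pi}$. The probability that some $|J_{1j}|$ is below $\Delta$ is at most $2Np_0\Delta$. For $\Delta=\epsilon N^{-3/2}/2$, the two bad events have total probability at most $\epsilon$. Each $E(\bs)$ is Gaussian with variance $(N-1)/2$, so a union bound gives $\max|E|\le N$ except with probability $(2/e)^N$.

For the local algorithm with even $N$, attach one new spin to spin $1$ with unit coupling. For the nonlocal algorithm, fix $\sigma_1=1$. After division of the energy by $N+1$, the theorems apply with $\delta=\Delta/(N+1)$.

(b) Add $-\sum_jh_j\sigma_j$, with independent $h_j$ uniform in $[1/(8N),1/(4N)]$. Every energy moves by at most $1/4$, so a new minimum is also an old one. Except with probability $\epsilon$, the new minimum is isolated by $\Delta=\epsilon/(8N^2)$.

In the Ising case, every total field now has magnitude at least $1/(8N)$. Replace the fields by couplings to a new spin, which plays the role of spin $1$. Attach a second new spin as in (a) if the number of spins is even. After division by $W+2$, the theorems apply with $\delta=\Delta/(W+2)$.
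\end{proof}

Part (b) includes NP-hard problems such as Max-Cut for the local algorithm and Max-SAT for the nonlocal one. For a single marked configuration, Theorem~\ref{T2} with $\delta=1$ gives a nonlinear walk that provably searches the $2^N$ vertices of the hypercube in time $\widetilde O(N^2)$. Its schedule differs from the one simulated in Ref.~\cite{MW26}.

During the ramp L2, the instantaneous gap is $\min_j[1+4g^2K(z_j)^2]^{1/2}\ge1$ for every instance and every $N$. This does not by itself explain the result, since the same bound holds when the initial magnetizations have the wrong signs. The optimum is selected by the echoes, and the ramp time is set by the logarithm $\Lambda$ of the inverse signal.

The results have two limitations. First, the echoes reverse the sign of $H_c$, and in the local algorithm also that of the reinforcement. We prove nothing about the purely monotone schedules simulated in Ref.~\cite{R17}. Second, we assume exact feedback, as that work does, and exact controls. The signals are exponentially small, although their logarithms are polynomially bounded. Estimating them by measurements on copies of the system would require exponentially many copies. The theorems therefore do not place NP-hard problems within reach of ordinary quantum computers.

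\section{Conclusion}

We have shown that quantum reinforcement, with explicit schedules for its three global coefficients, concentrates the wave function on an exact optimum in polynomial time and with probability arbitrarily close to one. For Ising problems, feedback of the $N$ magnetizations is enough, and the schedule does not depend on the couplings. This replaces evidence from a few spins by a guarantee at all sizes, on the original SK benchmark and in the worst case.

We have not optimized the exponents. It remains open whether the dependence on $1/\delta$ can be made logarithmic, whether a schedule without time reversal has the same power, and which structured problems still benefit when the magnetizations are known only to inverse-polynomial accuracy.

\end{document}
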